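\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\defect}{defect}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

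\title{Quotients of neighborly polytopes, perturbations of matroid strata,\\ and a problem of Perles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perles asked whether every simplicial polytope is a quotient of an even-dimensional neighborly polytope. In 1997, Kortenkamp proved this for $d$-polytopes with at most $d+4$ vertices. We settle two further cases and obtain a bound in general: (1) every simplicial $3$-polytope is a quotient of a neighborly $6$-polytope, and no smaller even dimension suffices; (2) every simplicial $d$-polytope with $d+5$ vertices is a quotient of an even-dimensional neighborly polytope; and (3) every simplicial $d$-polytope with $d+5+k$ vertices is a quotient of a simplicial $D$-polytope that is $(D-k)/2$-neighborly. For (2) and (3), we project a Gale diagram, extend the projection to a point of a matroid stratum with prescribed circuits, and perturb it at several scales. The general problem remains open.
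\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}

In this paper we use realization spaces of matroids \cite{CGMM,BLSWZ}, Gale duality \cite{Gru,Zie} and order representations of planar graphs \cite{Sch89} to study the local structure of neighborly polytopes. In particular, we show that two large families of simplicial polytopes occur in full as face figures of neighborly polytopes.

\smallskip

A $D$-polytope is \emph{neighborly} if any $\lfloor D/2\rfloor$ of its vertices form a face. For even $D$ this is a very rigid condition. For instance, every vertex figure of a neighborly $4$-polytope is stacked \cite{AS}. Perles asked whether all such restrictions disappear when the dimension is allowed to grow, that is, whether every simplicial polytope is a \emph{quotient}, or iterated vertex figure, of an even-dimensional neighborly polytope; see Problem~\ref{prob:perles}. The question is one of the seven challenge problems in Ziegler's survey \cite{Zie97}. Kortenkamp \cite{Kor} answered it for $d$-polytopes with at most $d+4$ vertices. His theorem is the key step in the universality theorem for simplicial polytopes of Adiprasito and Padrol \cite{AP}, who record that the problem is open for larger numbers of vertices. We know of no later improvement of this range.

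Our first result has no restriction on the number of vertices.

\begin{theorem*}[Theorem~\ref{thm:dim3}]
Every simplicial $3$-polytope with $n$ vertices is a quotient of a neighborly $6$-polytope with $n+3$ vertices.
\end{theorem*}

The proof combines three known tools: Schnyder's orders \cite{Sch89}, their convex realization by Bayer, Peeva and Sturmfels \cite{BPS}, and Padrol's Gale sewing \cite{Pad}. It depends on the freedom to choose a very special realization of the polytope. Our main construction needs no such freedom.

\begin{theorem*}[Theorem~\ref{thm:completion} and Corollary~\ref{cor:d+5}]
Every simplicial $d$-polytope with $n=d+5$ vertices is a quotient of a neighborly polytope of even dimension $n^2+n-2$.
\end{theorem*}

The Gale diagrams of even-dimensional neighborly polytopes are the \emph{balanced} configurations, in which every spanned hyperplane halves the remaining vectors \cite{Stu}. So the task is to enlarge a given Gale diagram to a balanced one. The matroid we are looking for is uniform, but it is difficult to find a suitable realization directly. Our construction has a parallel in the work of Clarke, Grace, Mohammadi and Motwani on matroid stratifications of hypergraph varieties \cite[\S5]{CGMM}. They build realizations by adding points to flats, and they reach a stratum by perturbing a realization of a more dependent matroid. Here we design the dependent matroid so that its circuits control the perturbation.

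\medskip
\noindent\textbf{Completion Strategy.}
\begin{itemize}
\item[(i)] Replace the polytope by a Gale diagram in $\RR^r$ and project it to $\RR^{r-1}$ (\S\ref{sec:gale} and \S\ref{sec:pairs}).
\item[(ii)] Add one point to each hyperplane spanned by the projected vectors, with all new points on a nearly straight convex curve (\S\ref{sec:stratum}).
\item[(iii)] Perturb each point to a pair of nearly opposite vectors in $\RR^r$ (\S\ref{sec:pairs}).
\item[(iv)] Count the vectors in each halfspace, using the hyperplanes of the matroid from step (ii) (\S\ref{sec:count}).
\end{itemize}

Balancing a Gale diagram by infinitesimal extensions is Kortenkamp's approach, and nearly opposite pairs also underlie Gale sewing. The new ingredient is step (ii). A halfspace can miss several pairs entirely, and the point added to their span supplies a pair that makes up for the loss. The construction works in every rank and gives the following.

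\begin{theorem*}[Corollaries~\ref{cor:general} and~\ref{cor:d+6}]
For $k\ge0$, every simplicial $d$-polytope with $d+5+k$ vertices is a quotient of a simplicial $D$-polytope that is $(D-k)/2$-neighborly, for some $D\equiv k \pmod 2$. In particular, every simplicial $d$-polytope with $d+6$ vertices is a quotient of an odd-dimensional simplicial neighborly polytope.
\end{theorem*}

These results do not solve Perles's problem in general. The added points recover one unit of imbalance, which is all that is needed for Gale diagrams in $\RR^4$, but not in higher rank. The smallest case that we leave open is that of $4$-polytopes with ten vertices. Also, Kortenkamp's theorem extends to non-realizable matroid polytopes, whereas we treat only realizable ones.

\medskip\noindent\textbf{Outline of paper.}
In \S\ref{sec:pre}, we translate the problem into Gale diagrams and fix our conventions on infinitesimals. In \S\ref{sec:dim3}, we treat $3$-polytopes. In \S\ref{sec:stratum}, we construct the dependent configuration, and in \S\ref{sec:perturb} we perturb it. In \S\ref{sec:few}, we deduce the results on polytopes with few vertices.

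\section{Preliminaries}\label{sec:pre}

\subsection{Neighborly polytopes.}
A polytope is \emph{$k$-neighborly} if every set of at most $k$ vertices is the vertex set of a face. If $F$ is a face of a polytope $Q$, then the \emph{quotient} $Q/F$ is a polytope whose face lattice is the interval $[F,Q]$. We consider polytopes up to combinatorial equivalence.

\begin{problem}[Perles]\label{prob:perles}
Is every simplicial polytope a quotient of an even-dimensional neighborly polytope?
\end{problem}

\subsection{Gale diagrams.}\label{sec:gale}
A \emph{configuration} in $\RR^r$ is a finite labeled family of at least $r$ vectors. It is \emph{uniform} if any $r$ of its vectors form a basis. All hyperplanes and halfspaces are linear.

\begin{definition}
The \emph{depth} of a configuration $B$ in $\RR^r$ is
\[
\depth(B)=\min_{h\neq0}\ \#\{b\in B: h(b)>0\},
\]
where $h$ ranges over linear functionals. If $B$ is uniform, then we set
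\[
\defect(B)=|B|-(r-1)-2\depth(B),
\]
and we call $B$ \emph{balanced} if its defect is zero.
\end{definition}

\begin{lemma}\label{lem:depth}
The condition $\depth(B)\ge q$ is preserved by small perturbations of $B$. If $B$ is uniform, then $\defect(B)\ge0$, with equality if and only if every hyperplane spanned by $r-1$ vectors of $B$ has equally many vectors on its two open sides.
\end{lemma}

\begin{proof}
The $q$-th largest value of $h$ on $B$ is continuous in $(h,B)$. So the first statement follows from compactness of the sphere of functionals.

Let $B$ be uniform and $h\ne0$. Consider the cone of functionals that are nonnegative on $\{b\in B:h(b)>0\}$ and nonpositive on the rest of $B$. It is nonzero and pointed, so it has an extreme ray. A generator of this ray vanishes on exactly $r-1$ vectors of $B$, and it is positive on a vector of $B$ only if $h$ is. Hence the depth is attained at a spanned hyperplane. Since such a hyperplane leaves $|B|-(r-1)$ vectors on its two sides, the second statement follows.
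\end{proof}

We use the following standard facts; see \cite[\S5.4]{Gru} and \cite[Lecture~6]{Zie}. A \emph{Gale diagram} of a polytope is obtained from generators of the rays of the cone over it, by restricting the coordinate functionals to their space of linear dependencies. Every simplicial $d$-polytope with $d+r+1$ vertices, where $r\ge1$, has a realization with a uniform Gale diagram in $\RR^r$, of depth at least $2$. Conversely, a uniform configuration of $N$ vectors in $\RR^r$ of depth at least $2$ is a Gale diagram of a simplicial $(N-r-1)$-polytope with $N$ vertices. A set of vertices forms a proper face if and only if the vectors of the remaining vertices meet every open halfspace.

\begin{proposition}\label{prop:gale}
Let $G\subset\RR^r$ be a uniform Gale diagram of a polytope $P$. Suppose that $G$ is contained in a uniform configuration $B\subset\RR^r$ with $N$ vectors and depth at least $q$. Then $P$ is a quotient of a simplicial $(q-1)$-neighborly polytope of dimension $N-r-1$ with $N$ vertices.
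\end{proposition}

\begin{proof}
Since $\depth(B)\ge\depth(G)\ge2$, the configuration $B$ is a Gale diagram of a simplicial polytope $Q$. After deleting at most $q-1$ vectors, it still meets every open halfspace. So $Q$ is $(q-1)$-neighborly. The set $F=B\setminus G$ is a face of $Q$. For $I\subseteq G$, the set $F\cup I$ is a proper face of $Q$ if and only if $G\setminus I$ meets every open halfspace, that is, if and only if $I$ is a proper face of $P$. Hence $Q/F=P$.
\end{proof}

\subsection{Infinitesimals.}\label{sec:inf}
Let $\KK$ be the field of real Puiseux series in a positive infinitesimal $\eps$. It is real closed. By the Tarski--Seidenberg transfer principle, a first-order sentence about ordered fields with real parameters holds in $\KK$ if and only if it holds in $\RR$; see \cite[Chapter~2]{BPR}.

\begin{notation}
For $a,b\ge0$ in $\KK$, we write $a\lesssim b$ if $a\le Cb$ for some real $C$, and $a\ll b$ if $Ca<b$ for every real $C$. Exactly one of $a\ll b$ and $b\lesssim a$ holds. For a functional $x$ with coefficients in $\KK$, let $\|x\|$ be the largest absolute value of its coefficients. If $x\neq0$, then $\bar x$ denotes the real functional that is infinitesimally close to $x/\|x\|$. It is nonzero.
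\end{notation}

For a real vector $w$, we have $\bar x(w)=0$ if and only if $|x(w)|\ll\|x\|$. Otherwise $x(w)$ and $\bar x(w)$ have the same sign. In particular, $x(w)\ge0$ implies $\bar x(w)\ge0$.

\section{Three-dimensional polytopes}\label{sec:dim3}

In this section, we solve Problem~\ref{prob:perles} in dimension three.

\begin{theorem}\label{thm:dim3}
Every simplicial $3$-polytope with $n$ vertices is a quotient of a neighborly $6$-polytope with $n+3$ vertices.
\end{theorem}

We will realize the polytope so that its Gale diagram is a balanced configuration together with three lexicographic extensions. The next lemma balances each extension. It is a case of Padrol's Gale sewing theorem \cite{Pad}, and we include a proof in the form that we need.

\begin{lemma}\label{lem:sewing}
Let $B\subset\RR^r$ be balanced and let $g_1,\dots,g_l$ be distinct members of $B$, where $l\ge r$. Set
\[
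p=-\sum_{i=1}^l\delta^ig_i,\qquad w=\sum_{i=1}^l\eta^ig_i,\qquad p'=-p-w.
\]
If $\delta>0$ is small enough, and $\eta>0$ is small enough in terms of $\delta$, then $B\cup\{p,p'\}$ is balanced.
\end{lemma}

\begin{proof}
For $A\subset B$ with $|A|<r$, let $g_A$ be the first of $g_1,\dots,g_l$ that is not in $A$. Modulo $\spn(A)$, the directions of $-p$ and $w$ tend to that of $g_A$ as $\delta,\eta\to0$. It follows that $B\cup\{p\}$ is uniform, and hence so is $B\cup\{p'\}$. If $|A|=r-2$, then $A\cup\{p,g_A\}$ is a basis, and so are $A\cup\{p,w\}$ and $A\cup\{p,p'\}$. Thus $B\cup\{p,p'\}$ is uniform.

Let $H=\ker h$ be a spanned hyperplane. By Lemma~\ref{lem:depth}, we must show that it halves the other vectors.

\smallskip\noindent\textbf{Case 1.} Assume that $H$ is spanned by vectors of $B$. Then it halves the rest of $B$, and it separates $p$ from $p'$.

\smallskip\noindent\textbf{Case 2.} Assume that $H$ is spanned by $A\subset B$ and one of $p,p'$. Then $H$ is close to $\spn(A,g_A)$, so it halves $B\setminus(A\cup\{g_A\})$. As $\eta\to0$, it tends to $\spn(A,p)$, which does not contain $g_A$. So $h(w)$ has the sign of $h(g_A)$. The other one of $p,p'$ has value $-h(w)$, so $H$ separates it from $g_A$.

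\smallskip\noindent\textbf{Case 3.} Assume that $H$ is spanned by $A\subset B$ and both of $p,p'$. Let $g=g_A$ and $g'=g_{A\cup\{g\}}$. As $\eta\to0$, the hyperplane $H$ tends to $\spn(A,g,p)$, which is close to $\spn(A,g,g')$ and does not contain $g'$. So $H$ halves $B\setminus(A\cup\{g,g'\})$. With $h$ of unit length, the equation $h(w)=0$ reads $\eta^ih(g)+\eta^jh(g')+O(\eta^{j+1})=0$ for some $i<j$. Hence $H$ separates $g$ from $g'$.
\end{proof}

Fix a simplicial $3$-polytope $P$ and a facet $\{a_1,a_2,a_3\}$. Let $V$ be the set of the other vertices.

\begin{theorem}[Schnyder \cite{Sch89,Sch90}]\label{thm:schnyder}
There are linear orders $\le_1,\le_2,\le_3$ on $V$ with the following property. For every facet $F\neq\{a_1,a_2,a_3\}$ and every $v\in V$, there is an index $j$ such that $a_j\notin F$ and $u\le_jv$ for all $u\in F\cap V$.
\end{theorem}

In Schnyder's terms, each $v\in V$ divides these facets among three regions $R_1(v),R_2(v),R_3(v)$ with $a_j\notin R_j(v)$, and $R_j(u)\subsetneq R_j(v)$ for every other $u\in V$ lying in $R_j(v)$. The order $\le_j$ is any linear extension of the inclusion order on the $j$-th regions. The next lemma is the convex realization of a Scarf complex from \cite{BPS}.

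\begin{lemma}\label{lem:scarf}
Let $y_j(v)=\delta_j^{\,i}$ if $v$ is the $i$-th largest element of $V$ for $\le_j$. For all sufficiently small $\delta_1,\delta_2,\delta_3>0$, the vectors
\[
w_v=(1,y_1(v),y_2(v),y_3(v))\ \ (v\in V),\quad w_{a_1}=(0,1,0,0),\quad w_{a_2}=(0,0,1,0),\quad w_{a_3}=(0,0,0,1)
\]
generate the rays of the cone over a realization of $P$.
\end{lemma}

\begin{proof}
Write $\xi_0,\dots,\xi_3$ for the coordinates. The cone is pointed, and $\xi_0$ defines the facet $\{a_1,a_2,a_3\}$. Let $F$ be another facet of $P$, and set $I=F\cap V$ and $J=\{j:a_j\notin F\}$, so that $|I|=|J|$. For $j\in J$, let $v_j$ be the largest element of $I$ for $\le_j$. Applying Theorem~\ref{thm:schnyder} to the elements of $I$ shows that $j\mapsto v_j$ is onto $I$, hence bijective.

The matrix $\big(y_j(v_i)/y_j(v_j)\big)_{i,j\in J}$ is close to the identity. So there are numbers $\lambda_j>1/2$ such that the functional
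\[
\sum_{j\in J}\frac{\lambda_j}{y_j(v_j)}\,\xi_j-\xi_0
\]
vanishes on the three vectors of $F$, and these vectors are independent. The functional is positive on $w_{a_j}$ for $j\in J$. For $v\in V\setminus F$, Theorem~\ref{thm:schnyder} gives $j\in J$ with $y_j(v)/y_j(v_j)\ge1/\delta_j>2$, so it is also positive on $w_v$.

Thus every facet of $P$ gives a triangular facet of the cone. Each edge of one of these facets lies in a second one. Since the facet adjacency graph is connected, there are no others.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dim3}}]
The tetrahedron is a quotient of the $6$-simplex, so assume $n\ge5$ and let $r=n-4$. The Gale diagram $G$ of the vectors in Lemma~\ref{lem:scarf} consists of $r+1$ vectors $g_v\in\RR^r$, whose only linear relation is $\sum_{v\in V}g_v=0$, and the three vectors
\[
p_j=-\sum_{v\in V}y_j(v)\,g_v\qquad(j=1,2,3).
\]
A hyperplane spanned by $r-1$ of the $g_v$ separates the other two, so the $g_v$ form a balanced configuration. Each $p_j$ has the form in Lemma~\ref{lem:sewing}, with the $g_v$ listed in decreasing order for $\le_j$. We apply that lemma three times, choosing $\delta_1,\delta_2,\delta_3$ in turn. This gives a balanced configuration $G\cup\{p_1',p_2',p_3'\}$. It has $n+3$ vectors in $\RR^{n-4}$, so its depth is $4$. Proposition~\ref{prop:gale} now gives a $3$-neighborly $6$-polytope.
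\end{proof}

\begin{remark}
The octahedron is not stacked, so by \cite{AS} it is not a quotient of a neighborly $4$-polytope. Hence $6$ is the smallest even dimension for which Theorem~\ref{thm:dim3} can hold.
\end{remark}

\section{A matroid stratum with prescribed circuits}\label{sec:stratum}

In this section, we carry out step (ii) of the strategy. Fix $m\ge2$ and a uniform configuration $p_1,\dots,p_n$ in $W=\RR^{m+1}$. The letter $S$ always denotes an $m$-subset of $[n]=\{1,\dots,n\}$. We add $m-1$ vectors $f_k$ and one vector $c_S$ for each $S$. We also choose auxiliary vectors $e,e_0,e_S$, which will give the directions of the perturbation.

\begin{proposition}\label{prop:stratum}
There are vectors $f_1,\dots,f_{m-1},e,e_0\in W$, and vectors $c_S\in\spn(p_i:i\in S)$ and $e_S\in W$ for each $S$, with the following properties. Call the vectors $p_i$, $f_k$ and $c_S$ \emph{centers}, and let $x$ be a nonzero real functional on $W$.
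\begin{itemize}
\item[{\rm(a)}] The functional $x$ vanishes on at most $m$ centers, unless the centers on which it vanishes are exactly $\{p_i:i\in S\}\cup\{c_S\}$ for some $S$.
\end{itemize}
Moreover, suppose that $x$ vanishes on a set $Z$ of $m$ centers.
\begin{itemize}
\item[{\rm(b)}] If $Z$ contains no $c_S$, then $x(e)\ne0$ and $x(e_0)/x(e)>n$.
\item[{\rm(c)}] If $Z$ contains exactly one $c_S$, then $x(e)\neq0$ and $x(e_S)/x(e)>n$. If also $f_1\in Z$, then $x(e_0+e_S)/x(e)<0$.
\item[{\rm(d)}] If $Z$ contains at least two of the $c_S$, then $x(e_S)<0$ for one of them.
\end{itemize}
\end{proposition}

In the language of \cite{CGMM}, the centers form a point of the hypergraph variety whose edges are the sets $\{p_i:i\in S\}\cup\{c_S\}$. Property (a) says that this point lies in the matroid stratum with no other dependent $(m+1)$-sets.

We construct the centers in two steps, first on a line and then on a curve.

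\subsection{Points on a line.}\label{sec:line}
Choose $b,e,f_2,\dots,f_{m-1}$ so that, together with the $p_i$, they form a uniform configuration. The line $\{b+\theta e:\theta\in\RR\}$ meets $\spn(p_i:i\in S)$ at a unique parameter $\theta_S$. After replacing $b$ by $b-\Theta e$ for a large generic $\Theta$, we have $\theta_S>1$ for all $S$. For a vector $f_1$, put
\[
A=\{p_1,\dots,p_n,f_1,\dots,f_{m-1}\}\quad\text{and}\quad e_0=(n+1)(e+2b-2f_1).
\]
If $f_1=b$, then for every $m$-subset $T\subset A$ there is a unique functional $x_T$ that vanishes on $T$ and satisfies $x_T(e)=1$, and we have $x_T(e_0)=n+1$. Hence the conditions
\begin{equation}\label{eq:open}
\theta_S>1\ \text{ for all }S,\qquad x_T(e_0)>n\ \text{ for all }T
\end{equation}
hold on a nonempty open set of choices of $(b,e,f_1,\dots,f_{m-1})$.

Fix a generic choice in this set. Then $A\cup\{b,e\}$ is uniform. The functionals $x_T$ are distinct and do not depend on $b$, so the numbers $\theta_T=-x_T(b)$ are distinct. We identify $S$ with $\{p_i:i\in S\}$, which agrees with the notation $\theta_S$.

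\subsection{Bending the line.}
Set $b_0=b$ and $b_1=e$. Choose $b_2,\dots,b_m$ so that $A\cup\{b_0,\dots,b_m\}$ is uniform. For $0<\delta<1$, consider the moment curve
\[
\gamma_\delta(\theta)=b_0+\sum_{l=1}^m\delta^{\,l-1}\theta^{\,l}\,b_l .
\]
As $\delta\to0$, the polynomial $x_S(\gamma_\delta(\theta))$ tends to $\theta-\theta_S$. So for small $\delta$ it has a real root $\theta_S(\delta)$ that tends to $\theta_S$. We define
\[
c_S=\gamma_\delta(\theta_S(\delta))\quad\text{and}\quad e_S=(n+1)\,\gamma_\delta'(\theta_S(\delta)).
\]
Then $c_S\in\spn(p_i:i\in S)$. Moreover, $c_S\to b+\theta_Se$ and $e_S\to(n+1)e$ as $\delta\to0$.

\begin{lemma}\label{lem:limit}
Let $1\le j\le m$ and let $T\subset A$ have $m-j$ elements. Let $\delta\to0$ along a sequence, and let $x_\delta$ be nonzero functionals vanishing on $T$. After positive rescaling and passing to a subsequence, the polynomials $x_\delta(\gamma_\delta(\theta))$ converge coefficientwise to a nonzero polynomial of degree at most $j$.
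\end{lemma}

\begin{proof}
The set $T\cup\{b_0,\dots,b_j\}$ is a basis of $W$. So we may rescale $x_\delta$ so that the largest absolute value among the coefficients of $1,\theta,\dots,\theta^j$ is $1$. Then $|x_\delta(b_l)|\le\delta^{1-j}$ for $l\le j$, and hence $\|x_\delta\|=O(\delta^{1-j})$. For $l>j$, the coefficient $\delta^{l-1}x_\delta(b_l)$ is therefore $O(\delta)$. The lemma follows by compactness.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:stratum}}]
Property (b) is part of \eqref{eq:open}. We show that the others hold for all small $\delta$. Otherwise, one of them fails along a sequence $\delta\to0$ with functionals $x=x_\delta$. After passing to a subsequence, we may assume that the sets of centers involved do not depend on $\delta$.

\smallskip
(a) Let $T$ be the set of vectors of $A$ on which $x$ vanishes. Then $|T|\le m$. If $|T|=m$, then $x$ is a multiple of $x_T$, and $x_T(c_S)\to\theta_S-\theta_T$. So $x$ vanishes on $c_S$ only if $S=T$. If $|T|=m-j$ with $j\ge1$, then the limit polynomial from Lemma~\ref{lem:limit} vanishes at $\theta_S$ whenever $x(c_S)=0$. The $\theta_S$ are distinct, so there are at most $j$ such $S$.

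\smallskip
(c) Normalize $x$ and pass to a nonzero limit $x^*$. It vanishes on $m-1$ vectors of $A$ and on $b+\theta_Se$. Since $A\cup\{b,e\}$ is uniform, we have $x^*(e)\neq0$. Hence $x(e_S)/x(e)\to n+1$. If $f_1\in Z$, then $x^*(f_1)=0$ and $x^*(b)=-\theta_Sx^*(e)$. By \eqref{eq:open},
\[
\frac{x(e_0+e_S)}{x(e)}\longrightarrow(n+1)(1-2\theta_S)+(n+1)=2(n+1)(1-\theta_S)<0.
\]

(d) Suppose that $Z$ consists of $j\ge2$ of the $c_S$ and $m-j$ vectors of $A$. The limit polynomial from Lemma~\ref{lem:limit} has degree at most $j$ and has the $j$ distinct roots $\theta_S$ with $c_S\in Z$. So its derivative is nonzero at these roots and alternates in sign. At a root where it is negative, we have $x(e_S)<0$ for small $\delta$.

\smallskip
In each case the property holds along a subsequence, which is a contradiction.
\end{proof}

\begin{example}
Let $m=2$ and draw the $p_i$ as points in a projective plane. Then $c_{\{i,j\}}$ is a point where the line $p_ip_j$ crosses a very flat convex arc, and $e_{\{i,j\}}$ is the forward tangent there. Property (d) says that the tangents at the two ends of a chord of the arc point to opposite sides of the chord.
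\end{example}

\section{Perturbing the configuration}\label{sec:perturb}

We now state our main theorem. We prove it after constructing the configuration and establishing two lemmas.

\begin{theorem}\label{thm:completion}
Let $r\ge4$, let $G$ be a uniform configuration of $n$ vectors in $\RR^r$, and let $q=n+\binom{n}{r-2}$. Then $G$ is contained in a uniform configuration $B$ of $2q+2r-5$ vectors in $\RR^r$ with $\depth(B)\ge q$. In particular, $\defect(B)\le r-4$, and $B$ is balanced when $r=4$.
\end{theorem}

\subsection{Pairs of nearly opposite vectors.}\label{sec:pairs}
Let $m=r-2$. Choose a vector $o$ such that $G\cup\{o\}$ is uniform, and write $\RR^r=W\oplus\RR o$. The vectors of $G$ are $p_i+z_io$, where $z_i\in\RR$ and $p_1,\dots,p_n$ is a uniform configuration in $W$. Fix real vectors $f_k,c_S,e,e_0,e_S$ as in Proposition~\ref{prop:stratum}.

We work over the field $\KK$ from \S\ref{sec:inf}. Let $L=\binom nm$. Assign the elements $\eps^2,\eps^3,\dots,\eps^{L+1}$ bijectively to the sets $S$, and denote them by $\eps_S$. Put $\zeta=\eps^{L+2}$, so that $\zeta\ll\eps_S\ll\eps$. Finally, let $\alpha_S=\min S+\frac12$.

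\begin{definition}\label{def:B}
The configuration $B(\eps)$ consists of the vector $o$ and the following pairs:
\begin{align*}
\text{\emph{original pairs}}&& g_i&=p_i+\zeta z_io, & g_i'&=-g_i-\zeta^2(o-i\,e) &&(i\in[n]),\\
\text{\emph{correcting pairs}}&& u_S&=-c_S+\eps_S(o-\alpha_Se), & u_S'&=-u_S-\eps_S(o+e_S) &&(|S|=m),\\
\text{\emph{outer pairs}}&& v_k&=f_k+\eps(o-e_0), & v_k'&=-f_k+\eps(o-e_0) &&(k\in[m-1]).
\end{align*}
The \emph{centers} of these pairs are $p_i$, $c_S$ and $f_k$, and their \emph{widths} are $\zeta$, $\eps_S$ and $\eps$, respectively.
\end{definition}

There are $q+m-1$ pairs, so $B(\eps)$ has $2q+2r-5$ vectors.

\subsection{Counting vectors in a halfspace.}\label{sec:count}
Fix a nonzero functional $h$ with coefficients in $\KK$. Let $x$ be its restriction to $W\otimes\KK$, and put
\[
t=h(o)\quad\text{and}\quad s=x(e).
\]

\begin{definition}
A pair is \emph{full} if $h$ is positive on both of its vectors, and \emph{empty} if $h$ is positive on neither. A pair of width $\omega$ is \emph{thin} if $\omega|t|\ll\|x\|$.
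\end{definition}

The two values of $h$ on an empty pair have a nonpositive sum. For the three kinds of pairs, this gives respectively
\begin{equation}\label{eq:empty}
t\ge i\,s,\qquad\quad t\ge-x(e_S),\qquad\quad t\le x(e_0).
\end{equation}
Also, each of the two values is at most their sum in absolute value. By Definition~\ref{def:B}, an empty pair with center $c$ and width $\omega$ therefore satisfies
\begin{equation}\label{eq:center}
|x(c)|\lesssim\omega\,(|t|+\|x\|).
\end{equation}
In particular, if a pair is thin and empty, then $x\neq0$ and $\bar x$ vanishes on its center.

\begin{lemma}\label{lem:correct}
Suppose that the original pairs indexed by $S$ are all thin and empty. Then $h(u_S)>0$. If in addition $t\le0$, then the correcting pair of $S$ is full.
\end{lemma}

\begin{proof}
The functional $\bar x$ vanishes on $p_i$ for $i\in S$, and hence on $c_S$. By Proposition~\ref{prop:stratum}(b) we have $\bar x(e)\neq0$, so $\|x\|\lesssim|s|$. Since $m\ge2$, the set $S$ contains $\alpha_S-\frac12$ and an element that is at least $\alpha_S+\frac12$. So \eqref{eq:empty} gives
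\[
t-\alpha_Ss\ \ge\ \max_{i\in S}\,(i-\alpha_S)s\ \ge\ |s|/2\ >\ 0.
\]
As $|t|\le(t-\alpha_Ss)+\alpha_S|s|$, we obtain $|t|+\|x\|\lesssim t-\alpha_Ss$. The vector $c_S$ is a real linear combination of the $p_i$ with $i\in S$. Hence \eqref{eq:center} gives
\begin{equation}\label{eq:cS}
|x(c_S)|\lesssim\zeta\,(|t|+\|x\|)\ll\eps_S(t-\alpha_Ss).
\end{equation}
Therefore $h(u_S)=-x(c_S)+\eps_S(t-\alpha_Ss)>0$.

Now assume $t\le0$. Then $is\le t\le0$ for $i\in S$, so $\bar x(e)<0$ and $|t|\lesssim\|x\|$. Apply Proposition~\ref{prop:stratum}(c) to $c_S$ and $m-1$ of the vectors $p_i$ with $i\in S$. Since $\alpha_S<n$, it gives $\bar x(e_S)<n\,\bar x(e)<\alpha_S\bar x(e)$. Thus $x(\alpha_Se-e_S)$ is positive, and $\|x\|\lesssim x(\alpha_Se-e_S)$. By \eqref{eq:cS} we have $|x(c_S)|\lesssim\zeta\|x\|\ll\eps_S\|x\|$. Therefore
\[
h(u_S')=x(c_S)+\eps_S\big(x(\alpha_Se-e_S)-2t\big)>0.\qedhere
\]
\end{proof}

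\begin{lemma}\label{lem:thin}
At most $m$ pairs are both thin and empty.
\end{lemma}

\begin{proof}
The functional $\bar x$ vanishes on the centers of these pairs. If there were more than $m$ of them, then by Proposition~\ref{prop:stratum}(a) they would be the original pairs indexed by some $S$ and the correcting pair of $S$. But then $h(u_S)>0$ by Lemma~\ref{lem:correct}, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:completion}}]
Let $E$ and $F$ be the numbers of empty and full pairs. The functional $h$ is positive on exactly $q+m-1+F-E$ vectors of the pairs, and it is positive on $o$ when $t>0$. To show that $h$ is positive on at least $q$ vectors, we must prove that
\begin{equation}\label{eq:goal}
E-F\le m-1\ \text{ if }t\le0,\qquad\text{and}\qquad E-F\le m\ \text{ if }t>0.
\end{equation}

\noindent\textbf{Case 1.} Assume that $t\le0$. If only outer pairs are empty, then $E\le m-1$. Otherwise, one of the first two inequalities in \eqref{eq:empty} gives $|t|\lesssim\|x\|$. Then all pairs are thin, and $E\le m$ by Lemma~\ref{lem:thin}. So suppose that $E=m$, and let $Z$ be the set of centers of the empty pairs. The functional $\bar x$ vanishes on $Z$. From \eqref{eq:empty} and $t\le0$, we get
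\begin{equation}\label{eq:signs}
\bar x(e)\le0\ \text{ if some }p_i\in Z,\qquad\text{and}\qquad\bar x(e_S)\ge0\ \text{ if }c_S\in Z.
\end{equation}
By Proposition~\ref{prop:stratum}(d), the set $Z$ contains at most one $c_S$.

Suppose that it contains one. Then Proposition~\ref{prop:stratum}(c) and \eqref{eq:signs} give $\bar x(e)>0$, so $Z$ contains no $p_i$. Hence $Z=\{c_S,f_1,\dots,f_{m-1}\}$. By \eqref{eq:empty} we have $-x(e_S)\le t\le x(e_0)$, so $\bar x(e_0+e_S)\ge0$. This contradicts the second part of Proposition~\ref{prop:stratum}(c).

Thus $Z$ contains no $c_S$. Since there are only $m-1$ vectors $f_k$, it contains some $p_i$. By Proposition~\ref{prop:stratum}(b) and \eqref{eq:signs}, we have $\bar x(e)<0$. If $Z$ also contained some $f_k$, then \eqref{eq:empty} would give $is\le t\le x(e_0)$. This implies $\bar x(e_0)/\bar x(e)\le i\le n$, contrary to Proposition~\ref{prop:stratum}(b).

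Therefore $Z=\{p_i:i\in S\}$ for some $S$. By Lemma~\ref{lem:correct} we have $F\ge1$, and so $E-F\le m-1$.

\medskip
\noindent\textbf{Case 2.} Assume that $t>0$ and $\eps t\lesssim\|x\|$. Then all original and correcting pairs are thin. If an outer pair is empty, then $t\le x(e_0)\lesssim\|x\|$, so this pair is thin too. Hence $E\le m$ by Lemma~\ref{lem:thin}.

\medskip
\noindent\textbf{Case 3.} Assume that $t>0$ and $\|x\|\ll\eps t$. Then all outer pairs are full, so $F\ge m-1\ge1$. It suffices to prove that $E\le m+1$.

If $\|x\|\ll\eps_St$, then $h(u_S)>0$. So an empty correcting pair that is not thin satisfies $\|x\|\lesssim\eps_St\lesssim\|x\|$. The $\eps_S$ are distinct powers of $\eps$, so there is at most one such pair. If the original pairs are thin, then Lemma~\ref{lem:thin} gives $E\le m+1$.

Otherwise $\|x\|\lesssim\zeta t$. Then $\|x\|\ll\eps_St$ for all $S$, so no correcting pair is empty. Let $y$ be the real functional on $W$ that is infinitesimally close to $x/(\zeta t)$. If the $i$-th original pair is empty, then
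\[
|x(p_i)+\zeta z_it|=|h(g_i)|\le\zeta^2|t-is|\ll\zeta t,
\]
and so $y(p_i)+z_i=0$. Thus the vectors $p_i+z_io$ of $G$ that belong to empty pairs lie in a common hyperplane of $\RR^r$. Since $G$ is uniform, we obtain $E\le r-1=m+1$.

\medskip
This proves \eqref{eq:goal} for every $h$. The coordinates of the vectors of $B(\eps)$ are real polynomials in $\eps$. So the statement that, for some $\eps>0$, every nonzero functional is positive on at least $q$ vectors of $B(\eps)$ is a first-order sentence with real parameters. It holds in $\KK$, and hence in $\RR$.

Fix such a real $\eps$. Apply the linear map that fixes $W$ and sends $o$ to $o/\zeta$. It preserves the depth and takes $g_1,\dots,g_n$ to $G$. By Lemma~\ref{lem:depth}, a small generic perturbation of the other vectors gives a uniform configuration $B\supset G$ of depth at least $q$. Its defect is at most $(2q+2r-5)-(r-1)-2q=r-4$.
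\end{proof}

\section{Polytopes with few vertices}\label{sec:few}

We apply Theorem~\ref{thm:completion} to a uniform Gale diagram and use Proposition~\ref{prop:gale}.

\begin{corollary}\label{cor:general}
Let $P$ be a simplicial $d$-polytope with $n=d+5+k$ vertices, where $k\ge0$, and let $q=n+\binom{n}{k+2}$. Then $P$ is a quotient of a simplicial polytope of dimension $D=2q-2+k$ with $D+5+k$ vertices that is $(D-k)/2$-neighborly.
\end{corollary}

\begin{proof}
Here $r=k+4$. The configuration $B$ has $N=2q+2k+3$ vectors. So the polytope has dimension $N-r-1=2q-2+k$, and it is $(q-1)$-neighborly.
\end{proof}

For $k=0$ and $k=1$, we have $(D-k)/2=\lfloor D/2\rfloor$. This gives the following two statements.

\begin{corollary}\label{cor:d+5}
Every simplicial $d$-polytope with $n=d+5$ vertices is a quotient of a neighborly polytope of even dimension $n^2+n-2$ with $n^2+n+3$ vertices.
\end{corollary}

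\begin{corollary}\label{cor:d+6}
Every simplicial $d$-polytope with $n=d+6$ vertices is a quotient of a simplicial neighborly polytope of odd dimension $2n+2\binom n3-1$.
\end{corollary}

\begin{example}
Every simplicial $4$-polytope with nine vertices is a quotient of a neighborly $88$-polytope with $93$ vertices. More generally, Problem~\ref{prob:perles} has a positive answer for all simplicial polytopes with at most nine vertices. Polygons are themselves neighborly, dimension three is Theorem~\ref{thm:dim3}, and the other cases follow from Corollary~\ref{cor:d+5} and \cite{Kor}.
\end{example}

For $r=4$, Theorem~\ref{thm:completion} says more than Corollary~\ref{cor:d+5}, since it keeps the configuration $G$ fixed. By duality, every realizable uniform oriented matroid of corank $4$ is a contraction of the oriented matroid of an even-dimensional neighborly polytope. For $r=5$, the completion has defect $1$. Removing this last unit would solve Problem~\ref{prob:perles} for $d+6$ vertices.

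\begin{question}
Is every uniform configuration in $\RR^5$ contained in a balanced one?
\end{question}

\begin{thebibliography}{CGMM22}

\bibitem[AP17]{AP}
Karim A. Adiprasito and Arnau Padrol.
``The universality theorem for neighborly polytopes.''
\emph{Combinatorica} 37 (2017): 129--136. arXiv:1402.7207.

\bibitem[AS73]{AS}
Amos Altshuler and Leon Steinberg.
``Neighborly 4-polytopes with 9 vertices.''
\emph{J. Combin. Theory Ser. A} 15 (1973): 270--287.

\bibitem[BLS+99]{BLSWZ}
Anders Bj\"orner, Michel Las Vergnas, Bernd Sturmfels, Neil White, and G\"unter M. Ziegler.
``Oriented Matroids.'' Second edition, Cambridge University Press (1999).

\bibitem[BPR06]{BPR}
Saugata Basu, Richard Pollack, and Marie-Fran\c{c}oise Roy.
``Algorithms in Real Algebraic Geometry.'' Second edition, Springer (2006).

\bibitem[BPS98]{BPS}
Dave Bayer, Irena Peeva, and Bernd Sturmfels.
``Monomial resolutions.''
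\emph{Math. Res. Lett.} 5 (1998): 31--46.

\bibitem[CGMM21]{CGMM}
Oliver Clarke, Kevin Grace, Fatemeh Mohammadi, and Harshit J. Motwani.
``Matroid stratifications of hypergraph varieties, their realization spaces, and discrete conditional independence models.''
arXiv:2103.16550 (2021).

\bibitem[Gr\"u03]{Gru}
Branko Gr\"unbaum.
``Convex Polytopes.'' Second edition, \emph{Grad. Texts in Math.} 221 (2003).

\bibitem[Kor97]{Kor}
Ulrich H. Kortenkamp.
``Every simplicial polytope with at most $d+4$ vertices is a quotient of a neighborly polytope.''
\emph{Discrete Comput. Geom.} 18 (1997): 455--462.

\bibitem[Pad13]{Pad}
Arnau Padrol.
``Many neighborly polytopes and oriented matroids.''
\emph{Discrete Comput. Geom.} 50 (2013): 865--902.

\bibitem[Sch89]{Sch89}
Walter Schnyder.
``Planar graphs and poset dimension.''
\emph{Order} 5 (1989): 323--343.

\bibitem[Sch90]{Sch90}
Walter Schnyder.
``Embedding planar graphs on the grid.''
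\emph{Proc. First ACM--SIAM Symposium on Discrete Algorithms} (1990): 138--148.

\bibitem[Stu88]{Stu}
Bernd Sturmfels.
``Neighborly polytopes and oriented matroids.''
\emph{European J. Combin.} 9 (1988): 537--546.

\bibitem[Zie95]{Zie}
G\"unter M. Ziegler.
``Lectures on Polytopes.'' \emph{Grad. Texts in Math.} 152 (1995).

\bibitem[Zie97]{Zie97}
G\"unter M. Ziegler.
``Recent progress on polytopes.'' Preprint, TU Berlin (1997); in \emph{Contemp. Math.} 223 (1999).

\end{thebibliography}
\end{document}
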